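# Bounds on thermal photon and dilepton production in a baryon rich strongly coupled QGP from holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the thermal photon rate of asymptotically AdS$_5$ Einstein-Maxwell-Dilaton (EMD) models from above and below, at every photon energy, temperature $T$ and baryon chemical potential $\mu_B$. The rate equals the DC conductivity times a universal spectrum, up to a factor controlled by the equation of state and the variation of the bulk electric coupling. For constant coupling at $\mu_B=0$, this factor lies between $(s/s_\infty)^{\pm0.202}$, where $s/s_\infty$ is the entropy density relative to its conformal value. When the coupling does not grow toward the horizon we obtain two further inequalities. One is a lower bound on the dilepton rate at all timelike momenta. The other bounds the ratio of the first two Matsubara moments of the photon spectrum: $H_2/H_1\ge1.66\,(s/s_\infty)^{1/25}$ at $\mu_B=0$, to be compared with the lattice value $1.29(11)$. The bounds also exclude a previously reported order of magnitude suppression relative to perturbation theory.

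## I. INTRODUCTION

Photons and dileptons leave the quark-gluon plasma (QGP) almost without rescattering, so their spectra record its local state. The emission rates are known at weak coupling [1,2]. Near the crossover, and at the baryon densities of the RHIC beam energy scan, a non-perturbative treatment is needed.

Finazzo and Rougemont [3] computed both rates numerically in an EMD model fitted to lattice thermodynamics. They found that the rates grow with $T$ and $\mu_B$. They also proposed that the DC conductivity $\sigma_Q$ constrains their magnitude, and concluded that they lie at least an order of magnitude below perturbative estimates.

The main objective of the present work is to turn the proposed constraint into inequalities that hold for the whole EMD class. These are the two-sided photon bound (25), the moment bound (32) and the dilepton bound (33). None of them requires solving for the background. They do require that the electromagnetic current be dual to a probe Maxwell field, as in Ref. [3].

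The photon spectrum of strongly coupled $\mathcal N=4$ Super Yang-Mills (SYM) theory was found in closed form by Caron-Huot et al. [4]. Charged and non-conformal plasmas have since been studied one model at a time [3,5–7], including the region of the critical end point by Si, Li and Huang [8]. These computations give spectra of similar shape. Analytic results for conformal plasmas at large, nearly lightlike momentum were obtained in Refs. [4,9–11]. On the lattice, two moments of the photon spectrum are now known without analytic continuation [12–14]. We are not aware of an earlier bound, valid at all frequencies, that relates holographic emission rates to thermodynamics, or of a constraint on these moments that covers a class of models.

Section II derives the property of the geometry that we need. Section III rewrites the flow equations and bounds the AC conductivities. Section IV treats photons, their moments and dileptons, and Section V discusses the results and their limits.

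We use natural units and a mostly plus metric. The current includes the electric charge $e$. "Increasing" and "decreasing" are meant in the weak sense. All numbers below are evaluations of explicit formulas or are quoted from the literature.

## II. THE HOLOGRAPHIC MODELS

### A. Einstein-Maxwell-Dilaton action and ansatz

We consider

$$S=\frac1{16\pi G_5}\int d^5x\sqrt{-g}\left[\mathcal R-\frac12(\partial\phi)^2-V(\phi)-\frac{f_B(\phi)}4F^2\right],\tag{1}$$

with arbitrary $V$ and arbitrary $f_B>0$. The backgrounds are smooth black branes,

$$ds^2=e^{2A(r)}\left(-h\,dt^2+d\vec x^{\,2}\right)+\frac{dr^2}{h(r)},\qquad \phi=\phi(r),\qquad A_t=\Phi(r).$$

At the horizon $r_H$, the function $h$ has a simple zero and $\Phi=0$. At the boundary $r\to\infty$ we have $h\to1$, $\partial_rA\to1/L$ and $\Phi\to\mu_B$. The temperature and entropy density are $T=e^{A_H}\partial_rh(r_H)/4\pi$ and $s=e^{3A_H}/4G_5$.

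We need only three of the field equations [15]:

$$\partial_r^2A=-\tfrac16(\partial_r\phi)^2,\qquad f_Be^{2A}\partial_r\Phi=16\pi G_5\,\rho_B,\qquad \partial_r\!\left(e^{4A}\partial_rh\right)=f_Be^{2A}(\partial_r\Phi)^2 .\tag{2}$$

The first underlies the holographic $c$-theorem [16]. It shows that $\partial_rA\ge1/L$ and that $\partial_rA$ increases toward the horizon. The other two integrate to

$$e^{4A}\partial_rh=16\pi G_5\,Ts\,W,\qquad W=1+\frac{\rho_B\Phi}{Ts}.\tag{3}$$

Since $\partial_r\Phi$ has the sign of $\rho_B$, the function $W$ decreases toward the horizon, where it equals 1.

### B. Thermodynamics and the blackening function

Let $s_\infty=(\pi TL)^3/4G_5$ be the entropy density of the ultraviolet fixed point at temperature $T$ and zero density. The equation of state will enter through

$$\xi=1+\frac{\mu_B\rho_B}{Ts}=\frac{\epsilon+P}{Ts},\qquad \zeta=\xi\left(\frac{s_\infty}s\right)^{1/3}.\tag{4}$$

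Define $p=e^{-4(A-A_H)}$ and $g=1-h$. Both increase from 0 at the boundary to 1 at the horizon. Equation (3) gives

$$\frac{dg}{dp}=\pi Te^{-A_H}\frac{W}{\partial_rA}.\tag{5}$$

The right-hand side decreases with $p$ and equals $\zeta$ at $p=0$. Thus $g$ is a concave function of $p$, and

$$\lambda\equiv(g/p)^{1/4}\ \text{ decreases from }\zeta^{1/4}\text{ at the boundary to }1\text{ at the horizon.}\tag{6}$$

In particular $\zeta\ge1$.

## III. ELECTRIC CHARGE TRANSPORT AT ZERO AND NONZERO $\mu_B$

### A. Bulk electric charge sector

As in Ref. [3], the electric current is dual to a probe Maxwell field with Lagrangian $-f_Q(\phi)G_{MN}^2/64\pi G_5$. We take $f_Q$ to be smooth and positive along the radial direction, with horizon value $f_H$ and boundary value $f_{\rm UV}\in(0,\infty)$.

Let $\mathcal V$ be the total variation of $\ln f_Q$ between the boundary and the horizon, assumed finite. Let $\mathcal V_+$ be the part due to growth toward the horizon. We call the coupling *monotone* if $\mathcal V_+=0$, in which case $\mathcal V=\ln(f_{\rm UV}/f_H)$. The couplings of Refs. [3,8] are constants or sums of hyperbolic secants. They are monotone on any background where $|\phi|$ grows toward the horizon.

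With $\Sigma=f_Qe^A/16\pi G_5$, the DC conductivity is $\sigma_Q=\Sigma(r_H)$ [17]. Writing $\hat f=f_Q/f_H$, we have $\Sigma/\sigma_Q=\hat f\,p^{-1/4}$.

### B. Flow equations

For frequency $\omega>0$ and momentum $k=v\omega$ with $0\le v\le1$, the flow equations of Iqbal and Liu [17] are

$$\partial_r\sigma_T=\frac{i\omega e^{-A}}h\left[\frac{\sigma_T^2}\Sigma-\Sigma\,(1-v^2h)\right],\qquad \partial_r\sigma_L=\frac{i\omega e^{-A}}h\left[\frac{\sigma_L^2}\Sigma(1-v^2h)-\Sigma\right],$$

with $\sigma_{T,L}(r_H)=\sigma_Q$. Introduce $w=\omega/2\pi T$ and

$$\tau=2\pi T\int_r^\infty\frac{\sqrt{1-v^2h}}{e^Ah}\,dr,\qquad Y_T=\frac\Sigma{\sigma_Q}\sqrt{1-v^2h},\qquad Y_L=\frac{\Sigma/\sigma_Q}{\sqrt{1-v^2h}} .\tag{7}$$

The boundary is at $\tau=0$. The horizon is at $\tau=\infty$, where $Y\to1$ exponentially. From now on a prime means $d/d\tau$.

In both channels $Z=\sigma/\sigma_Q$ obeys $Z'=iw(Y-Z^2/Y)$. Hence $Z=b/a$, where

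$$a'=\frac{iw}Y\,b,\qquad b'=iwYa,\qquad a,b\sim e^{iw\tau}\quad(\tau\to\infty).\tag{8}$$

These are the equations of a lossless transmission line of admittance $Y$. The equivalent description by one-dimensional scattering is familiar in holography [18]. For real $w$ the flux $\mathrm{Re}(\bar ab)=1$ is conserved, so

$$\mathrm{Re}\,Z=\frac1{|a|^2}.\tag{9}$$

### C. DC and AC electric conductivities

We first apply the classical Sonin-Pólya argument [19]. Let $K=Y'/Y$ and $K_+=\max(K,0)$. Fix $\tau_1>0$ and choose a constant phase such that $u=\mathrm{Re}(e^{i\varphi}a)$ satisfies $u(\tau_1)=|a(\tau_1)|$. The quantity $E=u^2+u'^2/w^2$ tends to 1 at the horizon and obeys

$$E'=-2Ku'^2/w^2\ge-2K_+E .$$

Therefore $|a(\tau_1)|^2\le\exp\left(2\int_0^\infty K_+d\tau\right)$. Letting $\tau_1\to0$ in Eq. (9), the boundary conductivity satisfies

$$\mathrm{Re}\,\sigma\ge\sigma_Q\exp\left(-2\int_0^\infty K_+\,d\tau\right).\tag{10}$$

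Now take a monotone coupling and timelike momentum, $M^2=\omega^2-k^2>0$. The admittance $Y_L$ is decreasing, so $K_+=0$ in the longitudinal channel. In the transverse channel,

$$Y_T^2=\hat f^2\lambda^2\left[\frac{1-v^2}{\sqrt g}+v^2\sqrt g\right].$$

The prefactor decreases by Eq. (6). If $k\le M$, the bracket decreases as well. If $k>M$, it falls to the minimum $2v\sqrt{1-v^2}=2kM/\omega^2$ and then rises to 1. Equation (10) gives, for all $T$ and $\mu_B$,

$$\mathrm{Re}\,\sigma_L\ge\sigma_Q,\qquad \mathrm{Re}\,\sigma_T\ge B\,\sigma_Q,\qquad B=\begin{cases}1,&k\le M,\\ 2kM/\omega^2,&k\ge M.\end{cases}\tag{11}$$

In particular, the real part of the AC conductivity at $k=0$ never drops below its DC value.

## IV. THERMAL PHOTON AND DILEPTON PRODUCTION

### A. Spectral function

The trace of the spectral function is [3]

$$\chi^\mu{}_\mu=2\omega\left(2\,\mathrm{Re}\,\sigma_T+\frac{M^2}{\omega^2}\,\mathrm{Re}\,\sigma_L\right).$$

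Define $\sigma_\gamma(\omega)=\mathrm{Re}\,\sigma_T(\omega,k=\omega)$. The standard photon rate [4] is then

$$\frac{d\Gamma_\gamma}{d\omega}=\frac{\omega^2}{\pi^2}\,\frac{\sigma_\gamma(\omega)}{e^{\omega/T}-1}.\tag{12}$$

There is no further factor of $e^2$, because $\sigma_\gamma(0)=\sigma_Q$ is the physical conductivity.

### B. Thermal photon production rate

Set $v=1$ and $y=g^{1/4}$. Using Eq. (3) in Eq. (7), we find

$$Y\equiv Y_T=\hat f\,\lambda\,y,\qquad d\tau=\frac{\lambda^3}W\,\frac{2y^2\,dy}{1-y^4}.\tag{13}$$

Near the boundary $Y$ behaves as $\tau^{1/3}$. Both $Y$ and $1/Y$ are integrable there, so the solutions of Eq. (8) have finite limits at $\tau=0$. We will compare this line with that of SYM, without assuming a monotone coupling.

#### 1. The SYM line

For SYM, $\hat f=\lambda=W=1$. Its admittance $Y_0(\tau)$ is the inverse function of

$$\tau_0(y)=\operatorname{artanh}y-\arctan y=\tfrac23y^3\,U(y^4),\qquad U(x)=\sum_{n\ge0}\frac{3x^n}{4n+3}.\tag{14}$$

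A subscript 0 will denote quantities on this line. Its spectrum is [4]

$$F(w)\equiv\frac1{|a_0(0)|^2}=\left|{}_2F_1\!\left(1-\tfrac{1+i}2w,\,-\tfrac{1+i}2w;\,1-iw;\,\tfrac12\right)\right|^{-2}.\tag{15}$$

It satisfies $F(0)=1$ and $F\simeq0.631\,w^{-1/3}$ at large $w$.

We need two further properties of this line. With $x=Y_0^4$ we have $K_0=(1-x)/2Y_0^3$, so $\tau K_0=(1-x)U(x)/3$. The coefficients of $U$ decrease, which gives the first property:

$$\tau K_0(\tau)\ \text{ is positive and decreasing.}\tag{16}$$

The second is a bound on the phase of $Z_0$, uniform in $\tau>0$ and $w>0$:

$$0\le\arg Z_0\le\theta_*\equiv\frac\pi2\left(\frac23-\frac1{\sqrt{12}}\right),\qquad c\equiv\sec\theta_*=1.206\ldots\tag{17}$$

To prove it, note that $u_-=Y_0^{1/2}a_0$ and $u_+=Y_0^{-1/2}b_0$ solve $-u_\pm''+V_\pm u_\pm=w^2u_\pm$, with $V_\pm=K_0^2/4\mp K_0'/2$. Explicitly,

$$\tau^2V_-=-\tfrac5{36}(1-x)\left(1+\tfrac35x\right)U^2,\qquad \tau^2V_+=\tfrac7{36}(1-x)\left(1+\tfrac17x\right)U^2 .$$

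We have $U\le(1-x)^{-3/7}$ term by term. Indeed, both series start at 1, and their successive coefficient ratios satisfy $\frac{4n+3}{4n+7}\le\frac{n+3/7}{n+1}$. Moreover,

$$(1-x)^{1/7}\left(1+\tfrac35x\right)\le\tfrac75\,3^{-1/7}<\tfrac65,\qquad (1-x)^{1/7}\left(1+\tfrac17x\right)\le1 .$$

The first maximum is at $x=2/3$, and the second inequality follows from $(1-x)^{1/7}\le1-x/7$. Consequently, for $\tau>\tau_1>0$,

$$-\frac1{6(\tau-\tau_1)^2}\le V_-\le0\le V_+\le\frac7{36(\tau-\tau_1)^2}.\tag{18}$$

Write $u_\pm=|u_\pm|e^{i(w\tau+\alpha_\pm)}$, with $\alpha_\pm$ continuous and vanishing at infinity. The total phase is strictly increasing because $\mathrm{Im}(\bar u_\pm u_\pm')=w$. The real solution that vanishes at $\tau_1$ is

$$|u_\pm|\sin\left[w(\tau-\tau_1)+\alpha_\pm(\tau)-\alpha_\pm(\tau_1)\right].$$

Its $n$th subsequent zero therefore lies at $w(\tau-\tau_1)=n\pi+\alpha_\pm(\tau_1)+o(1)$ as $n\to\infty$.

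For the potential $(\nu^2-\frac14)/(\tau-\tau_1)^2$, the corresponding solution is $\sqrt{\tau-\tau_1}\,J_\nu(w(\tau-\tau_1))$. Its zeros lie at $w(\tau-\tau_1)=n\pi+\frac\pi2(\nu-\frac12)+o(1)$. By Sturm's comparison theorem, raising the potential moves every zero to the right. The theorem applies at the singular endpoint because the Wronskian of the compared solutions vanishes there.

The comparison potentials in Eq. (18) have $\nu=1/\sqrt{12}$, $1/2$ and $2/3$. Hence

$$\frac\pi2\left(\frac1{\sqrt{12}}-\frac12\right)\le\alpha_-\le0\le\alpha_+\le\frac\pi{12}.$$

Since $\arg Z_0=\alpha_+-\alpha_-$, Eq. (17) follows.

#### 2. Distance from the SYM line

We now bound the variation of $\delta(\tau)=\ln[Y(\tau)/Y_0(\tau)]$.

Consider first a change of variable $\tilde\tau=\int_0^\tau n\,d\tau$, where $n$ is positive and monotonic with $n(\infty)=1$. Then

$$\tau\frac d{d\tau}\ln\frac{Y_0(\tilde\tau)}{Y_0(\tau)}=\frac{n\tau}{\tilde\tau}\,\tilde\tau K_0(\tilde\tau)-\tau K_0(\tau).\tag{19}$$

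If $n$ decreases, then $\tilde\tau\ge n\tau\ge\tau$, and Eq. (16) shows that the right-hand side is $\le0$. If $n$ increases, all these inequalities are reversed. In either case $\ln[Y_0(\tilde\tau)/Y_0(\tau)]$ runs monotonically from $\frac13\ln n(0)$ to 0.

We apply this twice to Eq. (13), with $d\hat\tau=d\tau_0/W$ and $d\tau=\lambda^3d\hat\tau$. Since $y=Y_0(\tau_0)$,

$$\delta=\ln\hat f+\ln\lambda+\ln\frac{Y_0(\tau_0)}{Y_0(\hat\tau)}+\ln\frac{Y_0(\hat\tau)}{Y_0(\tau)}.\tag{20}$$

All four terms vanish at the horizon. The second decreases from $\frac14\ln\zeta$, the third decreases from $\frac13\ln\xi$, and the fourth increases from $-\frac14\ln\zeta$. Thus

$$e^{\delta(0)}=R\equiv\frac{f_{\rm UV}}{f_H}\,\xi^{1/3},\qquad \int_0^\infty|\delta'|\,d\tau\le\mathcal V+\tfrac13\ln\xi+\tfrac12\ln\zeta,\qquad \int_0^\infty(\delta')_+\,d\tau\le\mathcal V_++\tfrac14\ln\zeta .\tag{21}$$

#### 3. Two-sided bound

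Let $(\psi,j)$ be the real solution of $\psi'=j/Y$ and $j'=-w^2Y\psi$, with $\psi(0)=0$ and $j(0)=1$. Put $X=we^\delta\psi$. The Wronskian $aj-iwb\psi$ is constant and equal to $a(0)$. Evaluating it at the horizon and using Eq. (9) gives

$$\frac{\sigma_Q}{\sigma_\gamma}=\lim_{\tau\to\infty}\left(j^2+X^2\right).$$

Now form the analogous combination with the SYM solution,

$$\mathcal W=a_0j-ib_0X=a_0\,(j-iZ_0X).$$

It never vanishes, because $\mathrm{Re}\,Z_0>0$. Its squared modulus is $1/F$ at the boundary and tends to $\sigma_Q/\sigma_\gamma$ at the horizon.

From $X'=wj/Y_0+\delta'X$ and $j'=-wY_0X$ we obtain $\mathcal W'=-i\delta'b_0X$. Hence

$$\left(\ln|\mathcal W|^2\right)'=\delta'\,(1-\kappa),\qquad \kappa=\frac{j^2-|Z_0|^2X^2}{j^2+2jX\,\mathrm{Im}Z_0+|Z_0|^2X^2}.\tag{22}$$

Integrating gives the exact representation

$$\sigma_\gamma(\omega)=R\,\sigma_Q\,F(w)\,\exp\int_0^\infty\kappa\,\delta'\,d\tau .\tag{23}$$

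Write $(j,|Z_0|X)\propto(\cos\frac\beta2,\sin\frac\beta2)$ and $\theta=\arg Z_0$. Then

$$\kappa=\frac{\cos\beta}{1+\sin\theta\sin\beta},\qquad |\kappa|\le\sec\theta\le c .\tag{24}$$

The first inequality is $\cos\theta\,|\cos\beta|-\sin\theta\sin\beta\le1$, and the second is Eq. (17).

Combining Eqs. (21), (23) and (24), we reach the main result. For every model of Sections II and III, and for all $\omega$, $T$ and $\mu_B$,

$$\boxed{\ \left|\ln\frac{\sigma_\gamma(\omega)}{R\,\sigma_Q\,F(\omega/2\pi T)}\right|\le c\left[\mathcal V+\frac56\ln\frac{\epsilon+P}{Ts}+\frac16\ln\frac{s_\infty}s\right],\qquad c<1.21 .\ }\tag{25}$$

For a monotone coupling $\mathcal V+\frac13\ln\xi=\ln R$, and Eq. (25) implies

$$R^{-0.21}\,\zeta^{-0.605}\le\frac{\sigma_\gamma(\omega)}{\sigma_QF(w)}\le R^{2.21}\,\zeta^{0.605}.\tag{26}$$

For constant coupling at $\mu_B=0$ we have $R=1$. The spectrum is then within a factor $(s_\infty/s)^{0.202}$ of $\sigma_QF$ at all energies. This is about 1.05, 1.15 and 1.32 for $s/s_\infty=0.8$, $0.5$ and $0.25$, respectively.

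The exponents of $R$ in Eq. (26) are close to optimal. Take the SYM geometry and let $f_Q$ drop abruptly by a factor $R$ at some depth. There $j$ is continuous, while $X$ is divided by $R$. The ratio in Eq. (26) then equals $R^2$ at frequencies for which $j$ vanishes at that depth, and it equals 1 at those for which $X$ vanishes. So the exponents $-0.21$ and $2.21$ could at best be improved to 0 and 2.

The exponential in Eq. (23) tends to 1 as $\omega\to\infty$. To see this, note that $V_\pm$ are integrable away from $\tau=0$, so $Z_0\to Y_0$ uniformly on compact subsets of $(0,\infty)$. On such sets $\kappa-\cos\tilde\beta\to0$, where $(j,Y_0X)\propto(\cos\frac{\tilde\beta}2,\sin\frac{\tilde\beta}2)$. This angle obeys $\tilde\beta'=2w+K\sin\tilde\beta$, so

$$2w\cos\tilde\beta=(\sin\tilde\beta)'-K\sin\tilde\beta\cos\tilde\beta .$$

The integral of $\kappa$ over any compact interval therefore tends to zero. Since $|\kappa|\le c$ and $\delta'$ is integrable, approximating $\delta'$ by step functions gives $\int\kappa\,\delta'\,d\tau\to0$. Thus

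$$\lim_{\omega\to\infty}\frac{\sigma_\gamma(\omega)}{F(w)}=R\,\sigma_Q=\frac{f_{\rm UV}}{16\pi G_5}\left[\frac{4G_5(\epsilon+P)}T\right]^{1/3}.\tag{27}$$

At fixed $T$, the baryon density changes the hard photon rate by exactly the cube root of the factor by which it changes the enthalpy. This extends the conformal asymptotics of Refs. [4,9–11], and it gives the hard photon limit of the $\mu_B$ dependence studied in Refs. [3,8].

#### 4. Magnitude of the rate

The model of Ref. [3] has $L=1$ and $8\pi G_5=12.5$, so $s_\infty=15.6\,T^3$. Its coupling falls from $0.0915$ to $0.0722$ as $\phi$ grows. At $\mu_B=0$ this gives $R\le1.27$ and $\sigma_Q\ge0.00907\,(s/s_\infty)^{1/3}\,T$. For a monotonic dilaton profile, Eq. (26) yields

$$\sigma_\gamma(\omega)\ge0.0086\,(s/s_\infty)^{0.54}\,T\,F(w).\tag{28}$$

In the normalization (12), the leading order three-flavor QCD result is [1]

$$\sigma_\gamma^{\rm LO}=\frac{2\alpha_{\rm QED}\,m_\infty^2}\omega\tanh\frac\omega{2T}\left[\ln\frac T{m_\infty}+C_{\rm tot}\right],\qquad m_\infty^2=\frac{4\pi}3\alpha_sT^2 .$$

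The table compares the two at $\alpha_s=0.2$, the value used in Ref. [3]. It uses the fit for $C_{\rm tot}$ from Ref. [1] and the 2% approximation to $F$ from Ref. [4]. The value $s=s_\infty/4$ corresponds roughly to the crossover.

| $\omega/T$ | $\sigma_\gamma^{\rm LO}/T$ | Bound (28) on $\sigma_\gamma/T$, $s=s_\infty/4$ | Bound (28) on $\sigma_\gamma/T$, $s=s_\infty$ |
|---|---|---|---|
| $1.5$ | 0.0083 | 0.0039 | 0.0082 |
| $2\pi$ | 0.0038 | 0.0028 | 0.0060 |

The lower bound is already comparable to the perturbative rate. The model therefore does not give an order of magnitude suppression, in agreement with the numerical findings of Ref. [8] for a different model.

The formulas in the arXiv version of Ref. [3] suggest the origin of the discrepancy. There $f_Q$ is normalized so that $\sigma_Q/T\to e^2N_c^2/16\pi$, which includes $e^2$. The resulting $\chi^\mu{}_\mu=4\omega\sigma_\gamma$ is then multiplied by $\alpha_{\rm QED}\,\omega/[\pi(e^{\omega/T}-1)]$. This is Eq. (12) times an extra factor $e^2\simeq1/11$. We cannot check how the figures were produced, but this factor matches the reported gap both to perturbation theory and to Ref. [6].

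### C. Matsubara moments of the photon spectrum

With $\omega_n=2\pi nT$, define

$$H_n=\frac{2\omega_n^2}\pi\int_0^\infty\frac{\sigma_\gamma(\omega)\,d\omega}{\omega^2+\omega_n^2}.\tag{29}$$

Up to the squared charge, this is the lattice observable $-H_E(\omega_n)$ of Refs. [12–14].

At $w=in$, the decaying solution of Eq. (8) can be taken positive, and it minimizes a quadratic functional. With $j=-Ya'$,

$$m_n(\tau)\equiv\frac ja=nZ=\min_{\tilde a(\tau)=1}\int_\tau^\infty Y\left(\tilde a'^2+n^2\tilde a^2\right)d\tau .\tag{30}$$

For $\mathrm{Im}\,w>0$, Eq. (8) gives $\mathrm{Re}(\bar ab)|_{\tau=0}=\mathrm{Im}\,w\int(|b|^2/Y+Y|a|^2)\,d\tau>0$. So $Z(0)$ is analytic with positive real part in the upper half plane, and it is continuous up to the real axis. It is also bounded as $w\to i\infty$, as the trial function $e^{-n\tau}$ in Eq. (30) shows. Poisson's formula therefore gives

$$H_n=2\pi T\sigma_Q\,m_n(0).$$

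For SYM, the solution of Ref. [4] gives

$$m_n(0)=\tfrac{1+i}2\,n+\tfrac12\,\partial_z\ln{}_2F_1\!\left(1+\tfrac{1-i}2n,\,\tfrac{1-i}2n;\,1+n;\,z\right)\Big|_{z=1/2}.$$

Summing the series yields $m_1(0)=0.6715$ and $m_2(0)=1.1151$. Their ratio is slightly above $1.66$.

To reach a general model, interpolate with $Y_t=Y_0e^{t\delta}$ for $0\le t\le1$. On each of these lines let $q_n(\tau)=a(\tau)j(\tau)/[a(0)j(0)]$. We have $(aj)'=-Y_t(a'^2+n^2a^2)$. Differentiating the minimum (30) and integrating by parts gives

$$\partial_t\ln m_n(0)=\delta(0)+\int_0^\infty\delta'\,q_n\,d\tau .\tag{31}$$

The equations for $a$ and $j$ also imply

$$-\ln q_n=\int_0^\tau\left(\frac{m_n}{Y_t}+\frac{n^2Y_t}{m_n}\right)d\tau .$$

By Eq. (30), $m_1\le m_2\le4m_1$ at every $\tau$. Each term of the integrand for $n=2$ thus lies between one and four times the same term for $n=1$. It follows that $q_1^4\le q_2\le q_1\le1$, and so

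$$0\le q_1-q_2\le\max_{0\le q\le1}(q-q^4)=3\cdot4^{-4/3}<0.473 .$$

Subtracting Eq. (31) for $n=1$ from that for $n=2$ gives

$$\partial_t\ln\frac{m_2(0)}{m_1(0)}\ge-0.473\int_0^\infty(\delta')_+\,d\tau .$$

Integrating over $t$ and using Eq. (21), we find

$$\boxed{\ \frac{H_2}{H_1}\ge1.66\,\exp\left[-0.473\left(\mathcal V_++\tfrac14\ln\zeta\right)\right].\ }\tag{32}$$

For a monotone coupling at $\mu_B=0$, this implies

$$\frac{H_2}{H_1}\ge1.66\left(\frac s{s_\infty}\right)^{1/25}.$$

The bound is independent of the normalization of $f_Q$ and of how far or how steeply it falls. SYM saturates it, up to the rounding of the prefactor.

Krasniqi et al. [14] computed these moments for the isospin current of two-flavor QCD at $T\simeq254$ MeV, about $1.2\,T_c$. They found $-H_E(\omega_1)/T^2=0.676(7)$ and $-H_E(\omega_2)/T^2=0.869(74)$, so that

$$H_2/H_1=1.29(11).$$

Every monotone model with $s\ge s_\infty/2$ predicts at least $1.61$, about three standard deviations higher. Even $s\ge s_\infty/10$ gives at least $1.51$, and reaching the central value would require $s/s_\infty<0.002$. Alternatively, at $s\ge s_\infty/2$, the coupling would have to grow toward the horizon by a cumulative factor of about 1.6 or more.

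This is a tension rather than an exclusion. The lattice error is mostly systematic, and the simulation has no strange quark.

### D. Thermal dilepton production rate

For leptons of negligible mass, the rate of Ref. [4] reads, in our normalization,

$$\frac{d\Gamma_{l\bar l}}{d^4K}=\frac{\alpha_{\rm QED}}{24\pi^4M^2}\,\frac{\chi^\mu{}_\mu}{e^{\omega/T}-1}.$$

Inserting Eq. (11), any model with a monotone coupling satisfies

$$\boxed{\ \frac{d\Gamma_{l\bar l}}{d^4K}\ge\frac{\alpha_{\rm QED}\,\sigma_Q}{12\pi^4M^2}\,\frac\omega{e^{\omega/T}-1}\left(2B+\frac{M^2}{\omega^2}\right)\ }\tag{33}$$

at every timelike momentum and for all $T$ and $\mu_B$. A lepton mass multiplies both sides by the same kinematic factor. No information about the equation of state is needed. For $k\le M$ the bound is saturated as $\omega\to0$ at fixed $k/\omega$, since both conductivities then tend to $\sigma_Q$.

At $k=0$, three flavors of free massless quarks give $\mathrm{Re}\,\sigma=\frac23\alpha_{\rm QED}\,M\tanh(M/4T)$. With $\sigma_Q=0.0091\,T$, the high temperature value of Ref. [3], the bound (33) exceeds this Born rate up to $M\simeq3T$. It is still about a third of the Born rate at $M=6T$.

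## V. CONCLUSIONS

We have shown that, in EMD models, the DC conductivity fixes the photon spectrum up to the explicit factor in Eq. (25). The Einstein equations make the blackening function concave in a suitable coordinate. This limits how far the photon equation can depart from that of SYM, and it accounts for the similar spectra found in different models. For monotone couplings the DC conductivity also sets a floor under the dilepton rate. With the conductivity adopted in Ref. [3], these lower bounds are comparable to the perturbative rates at thermal energies.

The same structure restricts the shape of the spectrum. Equation (32) shows that adjusting the dilaton potential or a monotone coupling cannot bring $H_2/H_1$ much below its SYM value at a realistic entropy density. If a more precise lattice calculation confirms the present central value, this whole class of models will be excluded as a description of photon emission at that temperature.

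The results rely on a classical two-derivative action and on an electric current that does not mix with the baryon current in the bulk. We have not obtained an upper bound for dileptons, and the lower bound (33) becomes weak for $M\ll k$ and for $M\gg T$. We also do not claim that the exponents of $\zeta$ are optimal.
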